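\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\h}{H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\Os}{\mathcal O}
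\newcommand{\A}{\mathcal A}
\newcommand{\Ad}{\mathbf A}
\newcommand{\ip}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Eh}{\widehat E}

\title[Weak approximation at ramified primes of good reduction]{Weak approximation at ramified primes of good reduction on Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
At a ramified prime of good reduction, a transcendental Brauer class can obstruct weak approximation on a K3 surface. We prove converse statements for the Kummer surface of the square of an elliptic curve with complex multiplication, over arbitrarily ramified number fields. In particular, for every large prime $p\equiv1\bmod 4$ we give a number field over which $z^2=(x^3-x)(y^3-y)$ has an obstruction of order $p$ at two primes of good reduction, and we prove that this is the only obstruction to weak approximation at a set of places of density one containing those two primes.
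\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a K3 surface over a number field $k$. The closure of $V(k)$ in the adèlic space lies in the Brauer--Manin set $V(\Ad_k)^{\br}$, and Skorobogatov has conjectured that the two sets are equal \cite[Conjecture~14.3.12]{CTSbook}. Following Pagano \cite{Pagano}, a prime $v$ \emph{plays a role} in the obstruction if some element of $\br(V)$ is non-constant on $V(k_v)$.

Swinnerton-Dyer asked whether primes of good reduction can be ignored here \cite{CTS}. They cannot. Bright and Newton \cite[Theorem~C]{BN} proved that every prime of good ordinary reduction plays a role after a finite extension of $k$, and Ambrosi, Newton and Pagano \cite{ANP} removed the word ``ordinary''. The classes responsible are \emph{wild}: their order is a power of the residue characteristic $p$. Their existence restricts the absolute ramification index $e_v$.

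\begin{quoted}[{Pagano, \cite[Theorem~1.3]{Pagano}}]
If a prime $v$ of good ordinary reduction plays a role for a K3 surface, then $(p-1)\mid e_v$.
\end{quoted}

These results describe the Brauer--Manin set. They produce no rational points, and so they leave open the following part of Skorobogatov's conjecture.

\begin{question}
At ramified primes of good reduction, can the local points allowed by the wild Brauer classes be approximated by rational points?
\end{question}

We study this question for the following surfaces. Let $E$ be an elliptic curve over a number field $k_0$ such that $E[2]\subseteq E(k_0)$ and $\mathrm{End}_{k_0}(E)$ is the ring of integers $\Os$ of an imaginary quadratic field $K\subseteq k_0$. From now on
\[
V=\mathrm{Kum}(E\times E).
\]
In Section~\ref{sec:surface} we fix a point $o\in V(k_0)$, a finite set $S$ of primes of $k_0$ and a smooth model $\mathcal V$ of $V$ away from $S$. A prime of $k_0$ is \emph{admissible} if it lies outside $S$ and its completion is $\Q_p$. A prime of a finite extension $k/k_0$ is admissible if it lies over such a prime. The surface $V$ has good ordinary reduction at these primes. Note that $S$ does not depend on $k$.

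\begin{defi}
For a local field $L\supseteq k_0$ put
\[
V(L)^0=\{x\in V(L)\mid \A(x)=\A(o)\text{ for all }\A\in\br(V_L)\}.
\]
Let $L$ be a finite extension of the completion $\Q_p$ of $k_0$ at an admissible prime. A point of $V(L)$ is \emph{primitive} if the corresponding map $\spec(\Os_L)\to\mathcal V_{\Z_p}$ is a closed immersion. The field $L$ is \emph{mild} if its residue field is $\F_p$ and either $L/\Q_p$ is tamely ramified or $V(L)^0=V(L)$.
\end{defi}

Thus a point is primitive when its coordinates generate $\Os_L$. If $L\neq\Q_p$ is totally ramified, this holds for a proportion $1-p^{-2}$ of the points.

\begin{thm}\label{thm:main}
Let $k/k_0$ be any finite extension and let $\Sigma$ be a finite set of archimedean or admissible places of $k$. For $v\in\Sigma$ let $x_v\in V(k_v)^0$, and assume that $x_v$ is primitive whenever $v$ is finite and $k_v$ is not mild. Then $(x_v)$ lies in the closure of $V(k)$ in $\prod_{v\in\Sigma}V(k_v)$.
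\end{thm}

The approximating points lie in $\varphi(\p^1(k))$ for $k_0$-morphisms $\varphi\colon\p^1\to V$. For such points the condition $x_v\in V(k_v)^0$ is the natural one, because $\varphi(\p^1(k_v))$ is contained in $V(k_v)^0$ as soon as it meets it. A first consequence is that Pagano's condition governs the rational points themselves, however large the ramification.

\begin{corollary}\label{cor:pagano}
For every finite extension $k/k_0$, the set $V(k)$ is dense in $\prod_vV(k_v)$, where $v$ runs over the admissible primes of $k$ with prime residue field $\F_p$ and $(p-1)\nmid e_v$.
\end{corollary}

The second consequence concerns fields over which wild classes do obstruct.

\begin{thm}\label{thm:exact}
Assume $k_0=K$; for instance, let $V$ be given by $z^2=(x^3-x)(y^3-y)$ over $\Q(i)$. Let $p$ be split in $K$ and prime to $S$, and let $n\geq1$. There is a cyclic extension $k/K$ of degree $(p-1)p^{n-1}$, with exactly two primes $w,\bar w$ above $p$, and there are classes $\A,\bar\A\in\br(V_k)[p^n]$ with the following properties. Let $\Omega$ consist of the archimedean places of $k$ and the admissible primes with prime residue field. This set has density one and contains $w$ and $\bar w$.
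\begin{enumerate}[label=(\alph*)]
\item The class $\A$ takes $p^n$ values on $V(k_w)$ and evaluates to zero at all other places. The same holds for $\bar\A$ and $\bar w$.
\item If $n=1$, the following subsets of $\prod_{v\in\Omega}V(k_v)$ coincide: the closure of $V(k)$, the image of $V(\Ad_k)^{\br}$, and the set defined by $\A(x_w)=0$ and $\bar\A(x_{\bar w})=0$.
\item For every $n$, these three sets contain the same points $(x_v)$ with $x_w$ and $x_{\bar w}$ primitive.
\end{enumerate}
\end{thm}

This is not the whole of Skorobogatov's conjecture for $V_k$. We say nothing about the primes in $S$ or the supersingular primes, and over fields that are not mild we reach only the primitive points.

The closest earlier results concern the density of $V(\Q)$ in $V(\Q_p)$. Swinnerton-Dyer \cite{SD} proved $2$-adic density for some diagonal quartics, and Pannekoek \cite{Pannekoek} treated Kummer surfaces of squares of elliptic curves. Konstantinou, Navone and Spencer \cite{KNS} recently obtained, for infinitely many Kummer surfaces, density at each prime outside a finite set, and also simultaneous density at infinite sets of primes. In these results the local fields are unramified and every local point is approximated, so no Brauer class intervenes at the primes considered. Over global function fields of characteristic $2$, Valloni \cite{Valloni} has shown that the analogue of Skorobogatov's conjecture fails.

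The proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item We show that the automorphisms of $V$ move one rational curve arbitrarily close to any formal curve on which all wild classes vanish. Actions on residue discs have been studied by Cantat and Jang \cite{CJ,Jang} for affine surfaces over $\Z_p$.
\item We find such a formal curve through a given primitive point of $V(L)^0$. This uses Coleman's norm operator \cite{Coleman} and local duality.
\item We join the curves found at the different places into a single rational curve, by multiplying in an elliptic fibration near a multiplicative fibre. Multiplication of multisections is used in \cite{BT} and \cite{CL} to obtain Zariski density and complex density.
\end{enumerate}

\subsection{Notation}
For a $p$-adic field $L$ we write $\Os_L$, $\m_L$ and $\ell$ for the ring of integers, its maximal ideal and its residue field. In Sections~\ref{sec:surface}--\ref{sec:local}, $v$ is the normalised valuation of $L$, and we put $e=v(p)$ and $e'=ep/(p-1)$. We identify $\br(L)$ with $\Q/\Z$. A \emph{twist} of $E$ is a quadratic twist, possibly trivial. The Kummer surface of $E'\times E'$ is canonically $V$ for every twist $E'$.

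\subsection{Outline}
Section~\ref{sec:surface} introduces the automorphisms and the Brauer classes of $V$. Section~\ref{sec:disc} studies formal curves in a residue disc. Section~\ref{sec:local} treats a single prime. In Section~\ref{sec:glue} we pass to several places and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:pagano}. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:examples}.

\section{The surface and its Brauer group}\label{sec:surface}

\subsection{Curves and automorphisms}
Let $A=E\times E$. For $(a,b)\in A[2]$ let $N_{a,b}\subset V$ be the corresponding exceptional curve. We identify $C=N_{0,0}$ with $\p^1$ by the slope $s$. Fix distinct points $\epsilon,\epsilon'\in E$ of order $2$. Let $R$, $Z$, $\Delta$ and $G$ be the smooth rational curves on $V$ coming from $E\times0$, $0\times E$, the diagonal and $\epsilon\times E$. The first three meet $C$ at $s=0,\infty,1$. We put $o=C\cap R$. The divisor
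\[
D=C+R+N_{\epsilon,0}+G+N_{\epsilon,\epsilon}+\Delta
\]
is a hexagon of smooth rational curves, in the order written. It is therefore the fibre over $0$, of split type $I_6$, of a genus one fibration $\psi\colon V\to\p^1$ \cite[Chapter~2]{Huybrechts}. The curves $Z$ and $N_{\epsilon',0}$ are sections, meeting $C$ and $R$ respectively. Take $Z$ as zero section and let $\tau$ be the translation by $N_{\epsilon',0}$. It rotates the hexagon, so
\[
\tau(\Delta)=C,\qquad \tau(C)=R.
\]
We write $[m]\colon V\dashrightarrow V$ for multiplication by $m$ in the fibres of $\psi$.

Let $\Gamma$ be the group of $k_0$-automorphisms of $V$ generated by $\tau$, by $\SL_2(\Os)$ and by the translations by $E[2]\times0$. It preserves the global $2$-form of $V$ and contains all translations by $A[2]$. The group $\SL_2(\Os)$ acts on $C$ by Möbius transformations, and so $\Lambda=\tau\SL_2(\Z)\tau^{-1}$ acts in the same way on $R$.

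Only finitely many points of $R(k_0)$ come from torsion points of $E$. Fix $s_*\in\Q\subset C(k_0)$ such that $\tau(s_*)$ is not one of them. Since $\tau(1)=o$, we have $s_*\ne1$. Choose $S$ to contain the primes above $6$, the primes ramified over $\Q$ and the bad primes of $E$. Let $\mathcal V$ be the smooth model given by the Kummer construction, and enlarge $S$ so that, away from $S$:
\begin{itemize}
\item $\tau$ extends to an automorphism of $\mathcal V$;
\item $\psi$ extends to a flat morphism whose fibre over $0$ is the closure of $D$;
\item $\tau(s_*)$ is not congruent to any of the four points of $R$ coming from $E[2]$.
\end{itemize}

\subsection{The $p$-adic setting}
Fix an admissible prime of $k_0$, and let $L$ be a finite extension of the completion $\Q_p$. Then $p\geq5$ and $p\Os=\ip\bar\ip$, where $\ip$ is induced by $K\subset\Q_p$. In
\[
E[p^n]=E[\ip^n]\oplus E[\bar\ip^n]
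\]
the first summand is the $p^n$-torsion of the formal group, and the second is étale over $\Z_p$. The next lemma rests on the cyclicity of groups of local points, which is also the starting point of \cite{Pannekoek}.

\begin{lemma}\label{lem:residue}
Every point of $\mathcal V(\ell)$ is $\Gamma$-equivalent to the reduction of the image of a point $(T,0)$, where $T$ is a point of a twist $E'$ with good reduction over $W(\ell)$, the point $T$ is killed by an ideal prime to $\ip$, and the reduction of $2T$ is non-zero.
\end{lemma}

\begin{proof}
A point on an exceptional curve can be moved to $C$ by a translation, and then to $R$ by $\tau$. Any other point comes from a pair in $E'(\ell)^2$ for some twist $E'$. As an $\Os$-module, $E'(\bar\ell)\simeq\bigoplus_{\mathfrak q\neq\ip}K_{\mathfrak q}/\Os_{\mathfrak q}$. Hence $E'(\ell)\simeq\Os/\mathfrak a$ with $\mathfrak a$ prime to $\ip$. The ring $\Os/\mathfrak a$ is a product of local principal rings and $\SL_2(\Os)\to\SL_2(\Os/\mathfrak a)$ is onto, so we can make the second member of the pair zero.

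In all cases the point now lies on $R$. The group $\Lambda$ is transitive on $R(\F_p)$ and $p+1>4$, so we can avoid the four points coming from $E[2]$. Finally $E'[\mathfrak a]$ is étale, which provides the lift $T$.
\end{proof}

\subsection{Wild Brauer classes}
Let $\chi,\bar\chi$ be the $\Z_p^\times$-valued characters giving the action of the Galois group of $k_0$ on $E[\ip^\infty]$ and $E[\bar\ip^\infty]$. Their product is the cyclotomic character. A \emph{pairing of level $n$} over a field $F\supseteq k_0$ is a Galois-equivariant homomorphism
\[
\theta\colon E[\ip^n]^{\otimes2}\to\mu_{p^n}.
\]
There is a bijective one if and only if $\chi\equiv\bar\chi\bmod p^n$ over $F$. Let $n(L)$ be the largest $n\geq0$ for which this holds over $L$. On inertia $\chi/\bar\chi$ is the cyclotomic character. So $n(L)$ is finite, and
\begin{equation}\label{eq:nL}
n(L)>0\ \Longrightarrow\ (p-1)\mid e.
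\end{equation}

Multiplication by $p^n$ and the projection $E[p^n]\to E[\ip^n]$ define a class $\kappa_n\in\h^1(E,E[\ip^n])$, whose evaluation is an $\Os$-linear Kummer map. We use the same symbol for twists; note that twisting does not change $E[\ip^n]^{\otimes 2}$. The class $\beta_\theta=\theta(\mathrm{pr}_1^*\kappa_n\cup\mathrm{pr}_2^*\kappa_n)\in\br(A_F)$ is invariant under $-1$ and has odd order. Let $\A_\theta\in\br(V_F)[p^n]$ be half of its corestriction along the double cover of $V$ by the blow-up of $A$. Then $\A_\theta$ pulls back to $\beta_\theta$. If $x\in V(F)$ comes from $(P,Q)\in E'(F)^2$ with $2(P,Q)\neq0$, then
\begin{equation}\label{eq:eval}
\A_\theta(x)=\langle P,Q\rangle_\theta:=\theta\bigl(\kappa_n(P)\cup\kappa_n(Q)\bigr),
\end{equation}
because this can be checked over a quadratic extension. Replacing $\ip$ by $\bar\ip$ gives classes $\A_{\bar\theta}$.

\begin{rmk}\label{rmk:etale}
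Let $F$ be a non-archimedean local field. Suppose that, over an extension of $F$ of degree prime to $p$, the curve $E$ has good reduction and $E[\ip^n]$ is étale over the ring of integers. Then $\beta_\theta$ extends to the abelian scheme, so $\A_\theta$ evaluates to zero on $V(F)$. The same holds for $\bar\ip$ and $\A_{\bar\theta}$.
\end{rmk}

\begin{lemma}\label{lem:class}
The set $V(L)^0$ is the set of points at which $\A_\theta$ vanishes for every pairing $\theta$ over $L$. It is open and closed, it is stable under $\Gamma$, it contains $R(L)$, and it meets every smooth fibre of $\psi$ over $\p^1(L)$ in a subgroup.
\end{lemma}

\begin{proof}
Classes of order prime to $p$ are constant on $V(L)$, since the special fibre is a K3 surface \cite[Section~2]{CTS}. The group $\Pic(\bar V)$ is torsion-free and is spanned over $\Q$ by curves defined over $k_0$. Hence $\br(V_L)/\br(L)$ injects into the Galois invariants of $\br(\bar V)$. By \cite[Propositions~1.3 and~3.3]{SZ} and the Weil pairing,
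\begin{align*}
\br(\bar V)[p^n]=\br(\bar A)[p^n]&=\Hom(E[p^n]^{\otimes2},\mu_{p^n})/(\Os/p^n)\\
&=\Hom(E[\ip^n]^{\otimes2},\mu_{p^n})\oplus\Hom(E[\bar\ip^n]^{\otimes2},\mu_{p^n}).
\end{align*}
So the $\A_\theta$ and $\A_{\bar\theta}$ generate the $p$-primary part of $\br(V_L)/\br(L)$. The $\A_{\bar\theta}$ evaluate to zero by Remark~\ref{rmk:etale}. The $\A_\theta$ vanish on $R(L)$ by \eqref{eq:eval}, and there are finitely many of them because $n(L)$ is finite. This gives the first assertion and shows that $V(L)^0$ is open and closed.

Brauer classes are constant on the $L$-points of a projective line. So $V(L)^0$ contains $R(L)$, $C(L)$ and $Z(L)$. Automorphisms permute the Brauer equivalence classes, and each generator of $\Gamma$ maps one of $C,R$ to one of $C,R$. Hence $V(L)^0$ is stable. Finally, a Brauer class on an elliptic curve which vanishes at the origin evaluates as a homomorphism.
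\end{proof}

Let $\Eh$ be the formal group of an unramified twist $E'$, with a parameter $z$ satisfying $z(-P)=-z(P)$. For $P\in\Eh(\m_L)$ put $v(P)=v(z(P))$. After fixing a uniformiser, the \emph{leading coefficient} of $P$ is that of $z(P)$. Recall that for $i>e/(p-1)$ multiplication by $p$ is a bijection $\Eh(\m_L^i)\to\Eh(\m_L^{i+e})$, and that on this subgroup $z(pP)$ and $pz(P)$ have the same leading term.

\begin{lemma}\label{lem:hilbert}
Let $\theta$ be a non-zero pairing of level $1$ over $L$, and let $0<i<e'$ be prime to $p$. There is $c\in\ell^\times$ such that
\[
\langle P,Q\rangle_\theta=\tfrac1p\Tr_{\ell/\F_p}(c\alpha\beta)
\]
whenever $P$ and $Q$ have valuations $i$ and $e'-i$ and leading coefficients $\alpha$ and $\beta$. In particular, $V(L)^0=V(L)$ if and only if $n(L)=0$.
\end{lemma}

\begin{proof}
Over an unramified extension $\tilde L$ of degree dividing $p-1$ we have $\Eh[p]\simeq\mu_p$ as group schemes. Then $\mu_p\subset\tilde L$, and $\theta$ induces a non-zero multiple of the Hilbert symbol of exponent $p$. The torsor $\kappa_1(P)$ is trivial modulo $z(P)$, so it is represented by a unit congruent to $1$ modulo $z(P)$. Over the completed maximal unramified extension $\Eh\simeq\widehat{\mathbb G}_m$. Hence, in valuations less than $e'$ and prime to $p$, the leading coefficient of this unit is a fixed non-zero multiple of that of $P$. Over $\tilde L$ the statement is now the classical formula for the Hilbert symbol on units of levels $i$ and $e'-i$ \cite[Chapter~VII]{FV}. Galois invariance gives $c\in\ell$, and the formula descends because $[\tilde L:L]$ is prime to $p$.
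\end{proof}

\section{Formal curves in a residue disc}\label{sec:disc}

Let $W=W(\ell)$, and let $E'$ and $T$ be as in Lemma~\ref{lem:residue}. Let $y\in R(W)$ be the image of $(T,0)$. Throughout this section we assume that the reduction $\bar y$ is not defined over a proper subfield of $\ell$. Points of the residue disc of $\bar y$ come from pairs $(T+P,Q)$ with $P,Q\in\Eh$, and we denote them by $(P,Q)$. The completed local ring of $\mathcal V_W$ at $\bar y$ is $W[[\xi,\eta]]$, where $\xi=z(P)$ and $\eta=z(Q)$. The curve $R$ is given by $\eta=0$. Since $\kappa_n(T)=0$, the value of $\A_\theta$ at $(P,Q)$ is $\langle P,Q\rangle_\theta$.

\subsection{The stabiliser of the disc}
Let $H$ be the closure of the stabiliser of $\bar y$ in $\Gamma$, taken in the profinite group of automorphisms of the formal disc over $W$. Let $H_0\subset H$ be the stabiliser of the origin $y$.

\begin{prop}\label{prop:group}\leavevmode
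\begin{enumerate}
\item Every matrix in $\SL_2(W)$ is the linear part of an element of $H_0$.
\item For $n\geq2$ and $c\in W$, some element of $H_0$ is congruent to $(\xi,\eta+(n+1)c\,\xi^n)$ modulo $(\xi,\eta)^{n+1}$.
\item The group $H$ is transitive on the set $pW\times pW$ of $W$-points of the disc.
\end{enumerate}
\end{prop}

We use two facts about $\SL_2(\ell)$ for $p\geq5$. By Dickson's theorem \cite[Chapter~2, Theorem~8.4]{Gorenstein}, for $b\in\ell^\times$ the matrices $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ generate $\SL_2(\F_p(b))$. For $1\le r\le p-1$ the module $\Sym^r(\ell^2)$ is irreducible over $\F_p$, because it is absolutely irreducible and its Frobenius twists are pairwise non-isomorphic \cite[Chapter~10]{Bonnafe}.

\begin{proof}
The group $H_0$ contains $g_0\colon(P,Q)\mapsto(P+Q,Q)$. It also contains $(P,Q)\mapsto(P,Q+\beta P)$ for any $\beta\in\Os\smallsetminus\ip$ killing $T$, and such a $\beta$ acts on $\Eh$ as a unit of $\Z_p$. So $H_0$ contains $\SL_2(\Z_p)$, acting on $\Eh^2$. In particular it contains $\iota\colon(\xi,\eta)\mapsto(-\xi,-\eta)$.

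Suppose that $g\in\Gamma$ fixes $R$ pointwise. It preserves the $2$-form, so it acts trivially on the normal bundle $N_R\simeq T_R^{-1}$. Thus $dg-1$ defines
\[
\delta(g)\in\Hom(N_R,T_R)=\h^0(R,T_R^{\otimes2}).
\]
The map $\delta$ is additive and $\Lambda$-equivariant. Modulo $p$ its target is the irreducible $\SL_2(\F_p)$-module $\Sym^4(\F_p^2)$, and $\delta(g_0)\ne0$. So $\delta$ is onto modulo $p$. Let $x$ be the Weierstrass coordinate on $R$, and let $\Phi(x)$ be the cubic defining $E$. Then $\delta(g_0)$ is a unit multiple of $\Phi(x)\partial_x^{\otimes2}$. Consequently there are $g_1,g_2\in H_0$ with
\[
g_i\equiv(\xi+b_i(\xi)\eta,\ \eta)\bmod(p,\eta^2),\qquad b_1=b_0/\Phi(x),\quad b_2=b_0x/\Phi(x),
\]
where $b_0$ is the corresponding series for $g_0$, so that $b_0(0)=1$.

(1) The element $b_2(0)/b_1(0)=x(\bar y)$ generates $\ell$. Consider the linear parts of $H_0$ modulo $p$, and the additive group of those $b$ for which $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ occurs. By Dickson's theorem it is stable under the squares in $\F_p(b_i(0))$, and hence under these two fields. It contains $1$, so it is $\ell$. Thus the linear parts surject onto $\SL_2(\ell)$. Those which are trivial modulo $p$ give, modulo $p^2$, a non-zero submodule of $\mathfrak{sl}_2(\ell)\simeq\Sym^2(\ell^2)$, hence all of it. Taking $p$-th powers gives the higher congruence quotients, and (1) follows.

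(2) For $n\geq2$ let $\mathfrak h_n$ be the set of homogeneous vector fields $X$ of degree $n$ such that some element of $H_0$ is $\mathrm{id}+X$ modulo degree $n+1$. It is a $\Z_p$-module, stable under $\SL_2(W)$ by (1), and commutators give $[\mathfrak h_m,\mathfrak h_n]\subseteq\mathfrak h_{m+n-1}$. Its elements have divergence zero. So $\mathfrak h_2$ is contained in the module $\Sym^3(W^2)$ of Hamiltonian fields of cubic forms.

The function $x$ is étale at the reduction of $T$, so $b_1'(0)$ and $b_2'(0)$ are not both zero. Hence some $g_i$ has a quadratic part which is non-zero modulo $p$. Conjugation by $\iota$ changes the sign of this part, so $g_i^{-1}\iota g_i\iota$ gives an element of $\mathfrak h_2$ which is non-zero modulo $p$. By irreducibility and Nakayama's lemma, $\mathfrak h_2=\Sym^3(W^2)$. We have the Poisson brackets
\[
\{\xi^3,\xi\eta^2\}=6\xi^3\eta,\qquad \{c\xi^m,\xi^2\eta\}=mc\xi^{m+1},\qquad\{c\xi^m,\xi^3\eta\}=mc\xi^{m+2}.
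\]
One of two consecutive integers is prime to $p$. By induction, $\mathfrak h_n$ therefore contains the Hamiltonian field $(n+1)c\,\xi^n\partial_\eta$ of $c\xi^{n+1}$ for all $n\geq2$ and $c\in W$.

(3) One of the two elementary matrices with off-diagonal entry $p$, viewed in $\Lambda$, moves $y$ along $R$ to a point at distance exactly $|p|$. By (1) and successive approximation, the orbit of the origin contains all points at that distance; explicitly, an element of $H_0$ whose linear part is congruent to $1$ modulo $p^j$ is needed only to correct the first digit, as follows. By (1) the orbit surjects onto $(pW/p^2W)^2$. The $p^{j-1}$-th power of the chosen element of $\Lambda$ moves $y$ by exactly $|p^j|$, so by (1) the orbit meets every class of $(p^jW/p^{j+1}W)^2$. As $H$ acts by isometries, the orbit is dense in $pW\times pW$. It is also compact.
\end{proof}

\subsection{Exact germs}
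Let $\m=(p,\xi)\subset W[[\xi]]$. A \emph{germ} is an element $f$ of the group $\Eh(\m)$. We view it as the formal curve $\eta=f(\xi)$, and write $f(P)\in\Eh(\m_L)$ for its value at $\xi=z(P)$.

\begin{defi}
A germ $f$ is \emph{exact} if $\langle P,f(P)\rangle_\theta=0$ for every finite extension $L$ of $W[1/p]$, every $P\in\Eh(\m_L)$ and every pairing $\theta$ over $L$.
\end{defi}

The exact germs form a closed subgroup $\mathcal E\subset\Eh(\m)$. The next proposition links the automorphisms of $V$ to its Brauer group.

\begin{prop}\label{prop:exact}
A germ $f$ is exact if and only if some $h\in H$ maps the curve $\eta=0$ to the curve $\eta=f(\xi)$ and the origin to $(0,f(0))$.
\end{prop}

\begin{proof}
Let $\mathcal L$ be the compact set of germs obtained from $H$ in this way. By Lemma~\ref{lem:class}, $\mathcal L\subseteq\mathcal E$. By Proposition~\ref{prop:group}(1) and (3), the constant and linear coefficients of an element of $\mathcal L$ can be prescribed freely in $pW$ and $W$. For $n\geq2$ we can change the coefficient of $\xi^n$ by any multiple of $n+1$ without changing the lower ones: compose $h$ on the right with an element from Proposition~\ref{prop:group}(2).

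Let $f_1\in\mathcal E$. Choosing coefficients one at a time, we find $f_2\in\mathcal L$ such that the difference of $f_1$ and $f_2$ in $\Eh(\m)$ is a series
\[
f=\sum_{p\mid M}d_M\,\xi^{M-1},\qquad\text{where }d_M=0\text{ or }v_p(d_M)<v_p(M).
\]
The germ $f$ is exact, and we must show that it is zero. Suppose it is not. Among the pairs $(M,j)$ with $d_M\ne0$ and $j=v_p(d_M)$, choose one with $Mp^j$ minimal and, subject to this, with $M$ minimal.

Since $j<v_p(M)$, the integer $M(p-1)/p$ is divisible by $(p-1)p^j$. So there are fields $L\supset W$ with
\[
e=M(p-1)/p,\qquad e'=M,\qquad n(L)\geq j+1,
\]
and with arbitrarily large residue field. Indeed, trivialise $\bar\chi$ modulo $p^{j+1}$ by an unramified extension, adjoin $\mu_{p^{j+1}}$, and ramify further. Let $P\in\Eh(\m_L)$ have valuation $1$.

We claim that the term indexed by $M$ has strictly the smallest valuation in $f(z(P))$. Let $(M',j')$ be another pair and put $r=j-j'$, so that $M'/M\geq p^r$. The difference of the two valuations, divided by $e$, is
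\[
\frac p{p-1}\Bigl(\frac{M'}M-1\Bigr)-r .
\]
For $r\geq1$ this is at least $p(p^r-1)/(p-1)-r>0$. For $r=0$ it is positive because $M'>M$. For $r=-1$ it is positive because the minimality of $M$ forces $M'>M/p$. For $r\leq-2$ it exceeds $2-p/(p-1)>0$. This proves the claim.

As $e'-1>e/(p-1)$, we get $f(P)=p^jQ$, where $Q$ has valuation $e'-1$ and $z(Q)$ has the leading term of $p^{-j}d_Mz(P)^{M-1}$. Let $\theta$ be a bijective pairing of level $j+1$. Then $p^j\theta$ comes from a non-zero pairing of level $1$. By Lemma~\ref{lem:hilbert},
\[
\langle P,f(P)\rangle_\theta=\tfrac1p\Tr(c\,\alpha^M),
\]
where $\alpha$ is the leading coefficient of $P$ and $c\neq0$ does not depend on $P$. In a large enough finite field the $M$-th powers span the field over $\F_p$. So the right-hand side is non-zero for some $\alpha$, contradicting exactness.
\end{proof}

\subsection{Constructing exact germs}
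Multiplication by $p$ on $\Eh$ makes $W[[\xi]]$ free of rank $p$ over itself. The associated trace is a continuous endomorphism $\mathcal N$ of $\Eh(\m)$, characterised by
\[
(\mathcal Nf)(P)=\sum_{pP'=P}f(P'),
\]
with the sum taken in $\Eh$. For the multiplicative group this is Coleman's norm operator \cite{Coleman}. Put $\mathcal C=\bigcap_n\mathcal N^n\Eh(\m)$.

\begin{lemma}\label{lem:coleman}
We have $\mathcal C\subseteq\mathcal E$. For $M\geq1$, every element of $\mathcal C$ which lies in the ideal $(\xi^M,p)$ lies in
\[
J_M=(\xi^M,\ p\,\xi^{\lfloor M/p\rfloor},\ p^2),
\]
and for some such element the coefficient of $\xi^M$ is a unit.
\end{lemma}

\begin{proof}
If $f=\mathcal N^ng$, then $f(P)$ is a sum of traces from fields over which $P$ is divisible by $p^n$. The projection formula gives $\langle P,f(P)\rangle_\theta=0$ for $\theta$ of level $n$. So $\mathcal C\subseteq\mathcal E$.

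Let $\xi'$ be the power series giving multiplication by $p$, and let $\Tr$ and $\Nm$ refer to $W[[\xi]]/W[[\xi']]$. Modulo $p$ this extension is purely inseparable, so $(\mathcal Nf)(\xi')\equiv\xi'(f(\xi))$. Hence $\mathcal N$ preserves the order of vanishing modulo $p$. The germs of order exactly $M$ modulo $p$ form a non-empty compact $\mathcal N$-stable set, which must meet $\mathcal C$.

It remains to show that $\mathcal Ng\in J_M$ for $g=\xi^Mg_1+pg_2$. The trace takes values in $(p)$, and $\xi^p\in(\xi',p)$. So $\Tr(g^i)\in(p\,\xi'^{\lfloor M/p\rfloor},p^2)$ for $i\geq1$. By Newton's identities the same holds for the first $p-1$ elementary symmetric functions of the conjugates of $g$. The last one is $\Nm(g)\equiv\Nm(\xi^Mg_1)\bmod p^2$, which lies in $(\xi'^M,p^2)$. Finally, $(\mathcal Ng)(\xi')$ is a power series without constant term in these $p$ functions.
\end{proof}

Let $L$ have residue field $\ell$ and $e>1$. Call $P\in\Eh(\m_L)$ \emph{general} if $v(P)=1$ and $P$ is not divisible by $p$ over $L^{\mathrm{nr}}(\mu_{p^\infty})$.

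\begin{prop}\label{prop:through}\leavevmode
\begin{enumerate}
\item If $v(P)=1$ and $v(P_2)=2$, then $P$ or $P+P_2$ is general.
\item Let $P$ be general and let $Q\in\Eh(\m_L)$ satisfy $\langle P,Q\rangle_\theta=0$ for all pairings $\theta$ over $L$. Then $Q=f(P)$ for some $f\in\mathcal C$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $F$ be the completion of $L^{\mathrm{nr}}$, over which $\Eh\simeq\widehat{\mathbb G}_m$. The extension $F(\mu_{p^\infty})/F$ is procyclic, so it kills at most $p$ classes of $F^\times/F^{\times p}$. Multiples of $p$ in $\Eh(\m_F)$ have valuation at least $\min(p,e+1)\geq3$. So the classes of $P$ and $P+P_2$ are independent, and they are not both killed.

(2) Choose $P_n$ in the formal group with $p^nP_n=P$. The equation for $z(P_n)$ is Eisenstein. So $L_n=L(P_n)$ has degree $p^n$ over $L$ and ring of integers $W[z(P_n)]$. Thus evaluation at $P$ maps $\mathcal N^n\Eh(\m)$ onto $\Tr_{L_n/L}\Eh(\m_{L_n})$. By compactness, it suffices to show that $Q$ is a trace from every $L_n$.

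Let $\mathbb T$ be the Tate module of $\Eh$ and let $\mathbb D=\Hom(\mathbb T,\mu_{p^\infty})$. The module $\mathbb D$ is unramified, and Frobenius acts on it with infinite order. For every finite $F/L$, the Kummer map $\Eh(\m_F)\to\h^1(F,\mathbb T)$ is injective with torsion-free cokernel. Both groups have rank $[F:\Q_p]$, the second by the Euler characteristic formula, so the map is bijective. By local duality, we must therefore show that $Q$ is orthogonal to every $c\in\h^1(L,\mathbb D)$ which dies over $L_n$.

For such a $c$ there is a Galois-equivariant map $\rho$ from the $\Eh[p^n]$-torsor $P_n+\Eh[p^n]$ to the $\mathbb D$-torsor of class $c$. Since $P$ is general, some element of inertia acts on the first torsor as translation by a generator $t$. It acts on the second as translation by some $d$, because $\mathbb D$ is unramified. Hence $\rho(P_n+it)=\rho(P_n)+id$ for all $i$. So $\rho$ is affine, and its linear part is an equivariant map $\Eh[p^n]\to\mathbb D[p^n]$, that is, a pairing $\theta$ of level $n$. Then $c$ is the image of $\kappa_n(P)$ under this map, and its product with $Q$ is $\pm\langle P,Q\rangle_\theta=0$.
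\end{proof}

\section{A single prime of good reduction}\label{sec:local}

The $L$-points of a smooth fibre of $\psi$ form a profinite group, on which $\widehat\Z^\times$ acts. In this section we prove the following theorem.

\begin{thm}\label{thm:local}
Let $L$ be a finite extension of the completion of $k_0$ at an admissible prime.
\begin{enumerate}
\item Every primitive point of $V(L)^0$ lies in the closure of $\Gamma\cdot R(L)$.
\item Let $L$ be mild. Let $Y\subseteq V(L)$ be a closed $\Gamma$-stable set containing $R(L)$, whose intersection with each smooth fibre of $\psi$ is stable under $\widehat\Z^\times$. Then $Y\supseteq V(L)^0$.
\end{enumerate}
\end{thm}

\subsection{Primitive points}
\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
The reduction of a primitive point $x$ generates $\ell$. So by Lemma~\ref{lem:residue} we may assume that $x=(P,Q)$ lies in a disc as in Section~\ref{sec:disc}. It is enough to move $x$ onto $R$ by an element of $H$. If $e=1$, this is Proposition~\ref{prop:group}(3).

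If $e>1$, one of $P,Q$ has valuation $1$, and by Proposition~\ref{prop:group}(1) we may assume that both do. By the same proposition, $H_0$ contains an element congruent to $(\xi+\eta^2,\eta)$ modulo degree $3$. It changes $P$ by a point of valuation $2$. So we may assume that $P$ is general, by Proposition~\ref{prop:through}(1). Then Proposition~\ref{prop:through}(2) gives an exact germ through $x$, and Proposition~\ref{prop:exact} concludes.
\end{proof}

\subsection{Mild fields}
A point which is not primitive need not lie on any germ. We will move it to one that does by a Euclidean algorithm, based on the following lemma.

\begin{lemma}\label{lem:euclid}
Let $L$ be mild. Let $P,Q\in\Eh(\m_L)$ satisfy $\langle P,Q\rangle_\theta=0$ for all pairings $\theta$ over $L$, and assume $a=v(P)\leq e$. Then there is $f\in\mathcal E$ such that either $Q=f(P)$ or $a\nmid v(Q-f(P))$.
\end{lemma}

\begin{proof}
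Suppose not. By compactness, $v(Q-f(P))$ attains a maximum $aM_0$ on $\mathcal E$. Subtracting the corresponding $f(P)$, we may assume $v(Q)=aM_0$. Put $I=\{v(f(P))\mid f\in\mathcal E\}$. Then:
\begin{itemize}
\item $aM_0\notin I$, by maximality and because the residue field is $\F_p$;
\item every element of $I$ less than $aM_0$ is divisible by $a$.
\end{itemize}
Call $M$ \emph{exceptional} if $n(L)>0$ and $M=pN-1$ with $e=a(p-1)N$. If an exceptional integer exists then $p\nmid e$, since $L$ is mild. We prove by induction that $aM\in I$ for every non-exceptional $M$ with $1\leq M\leq M_0$.

If $p\nmid M+1$, Propositions~\ref{prop:group} and~\ref{prop:exact} give an exact germ congruent to $\xi^M$ modulo $\xi^{M+1}$, and we are done. So let $M=pN-1$. There are three cases.

\emph{Case 1: $aM\geq e+aN$.} Put $M'=\lfloor M-e/a\rfloor$. Then $N\leq M'<M$ and $aM'\geq aN>e/(p-1)$. If $M'$ were exceptional, then $M-M'=e/a$ would be divisible by $p$, whereas $p\nmid e$. So $aM'\in I$, and multiplication by $p$ gives $aM'+e\in I$. This number lies in the interval $(aM-a,aM]$, so it equals $aM$.

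In the other two cases $aM<e+aN$. This implies $aN\leq e$, so $\xi^{M+1}$, $p\xi^N$ and $p^2$ all have valuation greater than $aM$ at $P$. Modulo such terms, an element of $J_M$ has the form
\begin{equation}\label{eq:twoterms}
c\,\xi^M+c'p\,\xi^{N-1},\qquad c,c'\in\Z_p.
\end{equation}

\emph{Case 2: $aM<e+aN$ and $aM\neq e+a(N-1)$.} By Lemma~\ref{lem:coleman} there is $f\in\mathcal C\cap J_M$ with $c$ a unit. Either $v(f(P))=aM$, or $v(f(P))=e+a(N-1)$ lies strictly between $aM-a$ and $aM$. The second possibility has been excluded.

\emph{Case 3: $aM=e+a(N-1)$.} Here $e=ae_1$ with $e_1=(p-1)N$, and $n(L)=0$ because $M$ is not exceptional. Let $L'/\Q_p$ be totally ramified of degree $e_1$, with a uniformiser $\varpi$ such that $p/\varpi^{e_1}$ and $p/z(P)^{e_1}$ have the same residue $\gamma\in\F_p^\times$. The character $\chi/\bar\chi$ modulo $p$ cuts out a field $\Q_p((c_0p)^{1/(p-1)})$ with $c_0\in\Z_p^\times$. This field embeds in $L$ if and only if $c_0\gamma=1$ in $\F_p$, and the same holds for $L'$. Hence $n(L')=0$.

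By Proposition~\ref{prop:through}, there are a general point $P'$ over $L'$ with $z(P')\equiv\varpi\bmod\varpi^2$, and $f\in\mathcal C$ such that $f(P')$ has valuation $M$. Let $M'$ be the order of $f$ modulo $p$. If $M'<M$, then $M'<e_1+\lfloor M'/p\rfloor$ and $M'<2e_1$, so $f(P')$ would have valuation $M'$ by Lemma~\ref{lem:coleman}. Therefore $f\in J_M$, and in \eqref{eq:twoterms} we have $c+c'\gamma\neq0$ in $\F_p$. This gives $v(f(P))=aM$.

The induction is complete, so $M_0$ is exceptional. Then $p\nmid a$ and $v(Q)=e'-a$. As the residue field is $\F_p$, Lemma~\ref{lem:hilbert} gives $\langle P,Q\rangle_\theta\neq0$ for some $\theta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2)]
The \emph{depth} of $x\in V(L)$ is the least valuation at $x$ of an element of the maximal ideal of $\mathcal V$ at the reduction of $x$. It is invariant under $\Gamma$. In a disc as in Section~\ref{sec:disc} it equals $\min(e,v(P),v(Q))$ and is invariant under $H$.

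Suppose that $V(L)^0\smallsetminus Y$ is not empty, and choose a point $x$ of minimal depth $a$ in it. This set is stable under $\Gamma$, under $H$ on the disc, and under $\widehat\Z^\times$ on smooth fibres. By Lemma~\ref{lem:residue} and Proposition~\ref{prop:group}(1) and (3), we may assume that $x=(P,Q)$ with $v(P)=a$. Take $f$ from Lemma~\ref{lem:euclid} and the corresponding $h$ from Proposition~\ref{prop:exact}, and replace $x$ by $h^{-1}x$. Since $x\notin R(L)$, a local equation of $R$ now has finite valuation $b$ at $x$, with $a\nmid b$. In particular $b>a$.

Using $\Lambda$, we may further assume that $x$ has the same reduction as the node $o=C\cap R$. If $a<e$, a local equation of $C$ has valuation $a$ at $x$, because the depth is $a$. If $a=e$, we can arrange this by applying an element of $\Lambda$ which moves $o$ by exactly $|p|$.

At each node of $D$, the function $\psi$ on $\mathcal V$ is a unit times the product of the equations of the two branches. So the fibre through $x$ is smooth, with split reduction of type $I_{6(a+b)}$. For $0<i<a+b$, the points whose component is congruent to $\pm i$ modulo $a+b$ are those which reduce to a node of $D$ and at which the two branches have valuations $i$ and $a+b-i$. For $x$ we have $i=a$. Choose $m\in\widehat\Z^\times$ with $ma\equiv\gcd(a,b)\bmod(a+b)$. Then $mx$ has depth at most $\gcd(a,b)<a$, contradicting minimality.
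\end{proof}

\section{Several places}\label{sec:glue}

Fix local fields $L_1,\dots,L_r$ containing $k_0$, each of which is $\CC$ or is as in Theorem~\ref{thm:local}. In this section a \emph{rational curve} is a non-constant $k_0$-morphism $\varphi\colon\p^1\to V$. Let $U=(U_1,\dots,U_j)$, with $0\leq j\leq r$, be a list of open sets $U_i\subseteq V(L_i)$. We say that $\varphi$ \emph{meets} $U$ if $\varphi(\p^1(L_i))\cap U_i\neq\emptyset$ for all $i\leq j$.

Let $B$ be a curve in the orbit $\Gamma C$ and let $b\in B(L_i)$. A sequence $(\varphi_n)$ \emph{tends to $B$ at $b$} if there are $L_i$-analytic maps $h_n$ from a fixed closed disc to $\p^1$ such that $\varphi_n\circ h_n$ converges uniformly to a local parametrisation of $B$ centred at $b$. For $p$-adic $L_i$ we mean a rigid analytic disc. Suppose that this holds and that a curve $B'$ crosses $B$ transversally at $b$. Then for large $n$ the curve $\varphi_n$ crosses $B'$ transversally, at a parameter in $\p^1(L_i)$ and at a point close to $b$. This follows from Hensel's lemma or Rouché's theorem.

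\begin{defi}
Let $\mathcal S(U)$ be the set of $B\in\Gamma C$ for which there is a sequence of rational curves, all meeting $U$, which for every $i\leq r$ tends to $B$ at all but finitely many points of $B(L_i)$.
\end{defi}

\subsection{Following a component of the hexagon}
Let $u=s/(s-1)$. This is the coordinate on $C$ which equals $0$ on $R$, $\infty$ on $\Delta$ and $1$ on the zero section.

\begin{lemma}\label{lem:glue}
Suppose that $\varphi$ meets $U$ and that, for every $i\leq r$, it crosses $C$ transversally at a parameter in $\p^1(L_i)$ and at a point with $0<|u|<1$. Then there is a sequence of curves $[m]\circ\varphi$, all meeting $U$, which for every $i$ tends to $R$ at each point of $R(L_i)$ other than the two nodes of $D$.
\end{lemma}

\begin{proof}
The map $\psi\circ\varphi$ is not constant, so we can choose $x_i\in\varphi(\p^1(L_i))\cap U_i$ on smooth fibres. The tuple $(x_i)_{i\le j}$ lies in a compact group. Hence there is a sequence of integers $m\to+\infty$ along which $[m]x_i\to x_i$ for all $i\leq j$. Eventually $[m]\circ\varphi$ meets $U$.

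Fix $i\leq r$ and put $t=\psi$. We use the Tate uniformisation near the split fibre $D$ (see \cite[Chapter~VII]{DR}, and \cite{Kodaira} over $\CC$). There is an analytic function $q(t)$ with a zero of order $6$ at $0$ such that the fibre over a small $t\neq0$ is the group $\mathbb G_m/q(t)^\Z$. Write $[\,\cdot\,]_t$ for the quotient map. The maps
\[
(u,t)\mapsto[u]_t,\qquad(y,t)\mapsto[ty]_t
\]
extend across $t=0$ to local charts of $V$. For $t=0$ they parametrise $C$ and $R$ with their nodes removed.

Near the given crossing, $t$ is a parameter on $\varphi$, and $\varphi(t)=[u(t)]_t$ with $u_0=u(0)$ satisfying $0<|u_0|<1$. Let $y$ vary in a small disc around a point of $L_i^\times$, and substitute $t=u_0^m/y$. In the second chart, $[m]\varphi(t)$ has coordinates
\[
\Bigl(y\,\bigl(u(t)/u_0\bigr)^m,\ u_0^m/y\Bigr).
\]
Since $t$ decreases exponentially with $m$, these converge uniformly to $(y,0)$.
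\end{proof}

\begin{prop}\label{prop:allornothing}
The set $\mathcal S(U)$ is either empty or equal to $\Gamma C$.
\end{prop}

\begin{proof}
Write $B\to B'$ if $B\in\mathcal S(U)$ implies $B'\in\mathcal S(U)$ for every list $U$. This relation is transitive and $\Gamma$-invariant. We first prove that
\begin{equation}\label{eq:arrow}
R\to\tau\mu R\qquad\text{for all }\mu\in\SL_2(\Z).
\end{equation}
Let $(\varphi_n)$ be a sequence showing that $R\in\mathcal S(U)$. As $\gamma$ runs over the elements of $\SL_2(\Z)$ with $\gamma(s_*)=\mu(0)$, the slope $\gamma(1)$ takes infinitely many values, because $s_*\neq1$. Choose $\gamma$ such that $(\varphi_n)$ tends to $R$ at $\tau\gamma(1)$ for every $i$. Apply $\tau\gamma^{-1}\tau^{-1}\in\Lambda$ to $\varphi_n$ and $U$, and replace $\mu$ by $\gamma^{-1}\mu$. We are reduced to the case where $(\varphi_n)$ tends to $R$ at $o=\tau(1)$ and $\mu(0)=s_*$.

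For each $i$ choose a torsion point $T_i$ of a twist of $E$ over $L_i$, with $2T_i\neq0$, whose image $y_i\in R(L_i)$ is close to $\tau(s_*)$. For $p$-adic $L_i$, we take the torsion lift of the reduction of $\tau(s_*)$, which is allowed by the choice of $S$. For $L_i=\CC$, torsion points are dense. The point $c_i=(\tau\mu)^{-1}y_i\in C(L_i)$ then satisfies $|u(c_i)|<1$, and $u(c_i)\neq0$ because $y_i\neq\tau(s_*)$.

Let $N>0$ kill all the $T_i$ and be divisible by the residue characteristics of the $p$-adic $L_i$. Let $g\in\Gamma$ come from $(P,Q)\mapsto(P,Q+NP)$. For large $n$, the curve $\varphi_n$ crosses $C$ near the slope $0$ at every place. So $g^{-1}\varphi_n$ crosses $C$ near the slope $-N$, where $u=N/(N+1)$ satisfies $0<|u|<1$ at every place. Apply Lemma~\ref{lem:glue} to $g^{-1}\varphi_n$ and $g^{-1}U$, and translate back by $g$. We obtain a sequence meeting $U$ which tends to $gR$ at every point off the exceptional curves.

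The curve $gR$ comes from the graph of multiplication by $N$, so it crosses $R$ transversally at each $y_i$. Hence a term $\varphi'$ of the new sequence crosses $R$ near every $y_i$, and $(\tau\mu)^{-1}\varphi'$ crosses $C$ near every $c_i$. A second application of Lemma~\ref{lem:glue} gives $\tau\mu R\in\mathcal S(U)$. This proves \eqref{eq:arrow}.

Taking $\mu=1$ and applying $\tau^{-1}$ gives $C\to R=\tau C$. Taking $\mu$ with $\mu R=\Delta$ gives $R\to C$, and hence $C\to\tau^{-1}C$. For a translation $\sigma$ by a point of $E[2]\times0$ we get $C\to R=\sigma R\to\sigma C$. So the monoid $\{g\in\Gamma\mid C\to gC\}$ contains $\tau^{\pm1}$, these translations and $\SL_2(\Os)$. It is therefore $\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $L_1,\dots,L_r$ be the completions of $k$ at the places of $\Sigma$, numbered so that the mild ones are $L_1,\dots,L_{r_0}$. We first show, by induction on $j\leq r_0$, that $\mathcal S(U)\neq\emptyset$ for every list of non-empty open sets $U_i\subseteq V(L_i)^0$, $i\leq j$. For $j=0$, use a constant sequence parametrising $R$.

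Assume the statement for some $j<r_0$. Let $Y$ be the set of $x\in V(L_{j+1})$ such that $\mathcal S(U,U')\neq\emptyset$ for all such lists $U$ and all open neighbourhoods $U'$ of $x$. This set is closed, and it is $\Gamma$-stable by Lemma~\ref{lem:class}. It contains $R(L_{j+1})$, because $R\in\mathcal S(U)$ by Proposition~\ref{prop:allornothing}.

Let $x\in Y$ lie on a smooth fibre and let $m\in\widehat\Z^\times$. Given $U$ and $U'\ni mx$, choose $z_i\in U_i$ on smooth fibres. By Lemma~\ref{lem:class}, $m^{-1}z_i\in V(L_i)^0$. If $n$ is a positive integer close enough to $m$, then $[n]$ maps small neighbourhoods $\tilde U_i\subseteq V(L_i)^0$ of $m^{-1}z_i$ into $U_i$, and a small neighbourhood $\tilde U'$ of $x$ into $U'$. By Proposition~\ref{prop:allornothing}, the zero section $Z\in\Gamma C$ lies in $\mathcal S(\tilde U,\tilde U')$. The map $[n]$ is a morphism away from the singular fibres and fixes $Z$ pointwise. Composing with it gives $Z\in\mathcal S(U,U')$. So $mx\in Y$. Theorem~\ref{thm:local}(2) now gives $Y\supseteq V(L_{j+1})^0$, which completes the induction.

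Now let $U_i\subseteq V(L_i)^0$ be an open neighbourhood of the given point, for each $i\leq r$. For $i>r_0$, the set $U_i$ meets $B(L_i)$ for some $B\in\Gamma C$. At a finite place this is Theorem~\ref{thm:local}(1). At a complex place it holds because the graphs of multiplication by the integers are dense in $E(\CC)^2$. If $\mathcal S(U_1,\dots,U_{i-1})$ is non-empty then it contains $B$, and the corresponding curves eventually meet $U_i$ as well. Hence $\mathcal S(U_1,\dots,U_r)\neq\emptyset$.

In particular, a single rational curve $\varphi$ meets all the $U_i$. By weak approximation on $\p^1$, some point of $\varphi(\p^1(k))$ lies in all of them. \qed

\begin{proof}[Proof of Corollary~\ref{cor:pagano}]
At the primes in question $n(k_v)=0$ by \eqref{eq:nL}. So $V(k_v)^0=V(k_v)$ and $k_v$ is mild, and Theorem~\ref{thm:main} applies to any finite set of them.
\end{proof}

\section{A family of examples}\label{sec:examples}

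We now take $k_0=K$. Examples are $y^2=x^3-x$ over $\Q(i)$ and $y^2=x^3-1$ over $\Q(\sqrt{-3})$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $p\Os=\ip\bar\ip$, and let $k$ be the field cut out by the character $\chi/\bar\chi$ modulo $p^n$. On the inertia groups at $\ip$ and $\bar\ip$, this character is the cyclotomic character and its inverse respectively. So $k/K$ is cyclic of degree $(p-1)p^{n-1}$ and is totally ramified at both primes. Let $w$ and $\bar w$ be the primes above them. They belong to $\Omega$, and
\[
n(k_w)=n(k_{\bar w})=n.
\]
The extension is unramified away from $p$ and $S$. So every other prime $v\in\Omega$ has $e_v=1$. For these primes $V(k_v)^0=V(k_v)$ and $k_v$ is mild. The set $\Omega$ contains all but finitely many primes of degree one, so it has density one.

Over $k$ there are bijective pairings $\theta$ and $\bar\theta$ of level $n$, for $\ip$ and $\bar\ip$. Put $\A=\A_\theta$ and $\bar\A=\A_{\bar\theta}$. At each prime, $E$ acquires good reduction over an extension of degree prime to $p$, because $E$ has complex multiplication and $p\geq5$. Moreover $E[\ip^n]$ is then étale, except above $\ip$. By Remark~\ref{rmk:etale}, and since the archimedean places are complex, $\A$ evaluates to zero away from $w$.

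At $w$, take $P$ of valuation $1$ in the formal group. The map $Q\mapsto\langle P,Q\rangle_\theta$ is a homomorphism to $p^{-n}\Z/\Z$. Its $p^{n-1}$-th multiple is non-zero by Lemma~\ref{lem:hilbert}, so it is onto. The argument for $\bar\A$ is symmetric. This proves (a).

By (a) and global reciprocity, in $\prod_{v\in\Omega}V(k_v)$ we have
\[
\overline{V(k)}\ \subseteq\ \text{image of }V(\Ad_k)^{\br}\ \subseteq\ \{(x_v)\mid\A(x_w)=0,\ \bar\A(x_{\bar w})=0\}.
\]
Since $n(k_w)=n$, the class attached to any pairing for $\ip$ over $k_w$ is a multiple of $\A$, and similarly at $\bar w$. By Lemma~\ref{lem:class}, the set on the right is therefore $\prod_{v\in\Omega}V(k_v)^0$. Theorem~\ref{thm:main} shows that a point of this product lies in $\overline{V(k)}$ if $x_w$ and $x_{\bar w}$ are primitive, which proves (c). If $n=1$, then $k_w$ and $k_{\bar w}$ have ramification index $p-1$ and are mild. So no condition on $x_w$ and $x_{\bar w}$ is needed, which proves (b).
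\end{proof}

\begin{rmk}
For $n=1$ we have $e_w=p-1$, the smallest value allowed by Pagano's theorem. Thus, for every large split $p$, the condition $(p-1)\nmid e_v$ in Corollary~\ref{cor:pagano} cannot be dropped, and at the first value of $e_v$ where it fails the defect in these examples is exactly the one predicted by the Brauer group.
\end{rmk}

\end{document}
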